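\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\title{Closed geodesics as adiabatic limits of periodic orbits:\\
short proofs of Malchiodi's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let the potential $V:\R^n\to\R$ have a compact non-degenerate hypersurface $M$
of critical points. Malchiodi proved that $\ddot u+V'(u)=0$ has orbits of long
period which, after a change of time scale, approach closed geodesics of $M$.
We give short proofs of his three theorems. For repulsive potentials we treat
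the force as a Lagrange multiplier, which makes both asymptotic expansions and
the reduction to the loop space of $M$ unnecessary. For attractive potentials
we remove his hypothesis on the third derivative of $V$.
\end{abstract}

\section{Introduction}

Let $V:\R^n\to\R$, $n\ge2$, be smooth, and let $M$ be a smooth compact
hypersurface without boundary, with unit normal $N$, on which $V'=0$. Put
\[
b(y)=V''(y)[N(y),N(y)],\qquad y\in M.
\]
The potential is called \emph{repulsive} if $b<0$ on $M$, and
\emph{attractive} if $b>0$ on $M$. We look for solutions of
\begin{equation}\tag{$T$}\label{T}
\ddot u+V'(u)=0,\qquad u\ \text{is $T$-periodic},
\end{equation}
that stay near $M$ when $T$ is large. With $x(t)=u(Tt)$, $\e=T^{-2}$ and
$S^1=\R/\mathbb Z$, this becomes
\begin{equation}\tag{$P_\e$}\label{P}
\ddot x+\e^{-1}V'(x)=0,\qquad x:S^1\to\R^n .
\end{equation}

The initial value problem for strong constraining forces has a long history,
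see \cite{RU,BS}. The periodic problem considered here was solved by Malchiodi
\cite{M}; see also Shatah and Zeng \cite{SZ} for periodic orbits under strong
constraining forces. Our purpose is to give simpler proofs of Theorems
1.1--1.3 of \cite{M}. We keep their numbering, and we use no result of that
paper.

A closed geodesic $x_0:S^1\to M$ is \emph{non-degenerate} if the kernel of the
Hessian of the energy at $x_0$ is the line spanned by $\dot x_0\ne0$.

\begin{Theorem}\label{t1}
Let $V$ be repulsive and let $x_0$ be a non-degenerate closed geodesic of $M$.
There are $T_0$ and $C$ such that, for every $T\ge T_0$, problem \eqref{T} has
a solution $u_T$ with
\[
\|u_T(T\,\cdot)-x_0\|_{C^1(S^1;\R^n)}\le CT^{-2}.
\]
\end{Theorem}

The proof in \cite{M} constructs a second order approximate solution and
inverts the Hessian of the singular action uniformly in $\e$. One can also
approach the statement through Fenichel's theory of slow manifolds \cite{F}.
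We need neither. Near $M$ we write $V=-\frac12f^2$, so that \eqref{P} reads
\begin{equation}\tag{$S_\e$}\label{S}
\ddot x=\la f'(x),\qquad f(x)=\e\la .
\end{equation}
For $\e=0$ this is the geodesic equation. We determine $\la$ as a function of
$x$ from a scalar linear equation, and one integration by parts shows that the
resulting equation for $x$ is a small compact perturbation of the one for
$\e=0$. Schauder's theorem then applies.

The second result needs no assumption on the geodesics.

\begin{Theorem}\label{t2}
Let $V$ be repulsive and let $T_k\to+\infty$. There are solutions $u_k$ of
\eqref{T} with $T=T_k$ such that a subsequence of $u_k(T_k\,\cdot)$ converges
in $C^1(S^1;\R^n)$ to a non-constant closed geodesic of $M$.
\end{Theorem}

In \cite{M} the convergence is in $C^0$, and the proof goes through an
infinite dimensional Lyapunov--Schmidt reduction. We apply min-max directly to
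the action, and bound $\la$ by looking at a maximum point of $|\la|$.

\begin{Theorem}\label{t3}
Suppose that $b$ is a positive constant $b_0$. There are $T_k\to+\infty$ and
solutions $u_k$ of \eqref{T} with $T=T_k$ such that $u_k(T_k\,\cdot)$
converges in $C^0(S^1;\R^n)$ to a non-constant closed geodesic of $M$.
\end{Theorem}

In \cite{M} it is also assumed that $\partial^3V/\partial N^3$ vanishes on $M$
or, in Section~6 there, that it is small. For this theorem we do follow
Malchiodi's reduction and his choice of non-resonant periods. The argument is
shorter because the derivative of the normal correction never has to be
estimated, and a cut-off disposes of the extra assumption.

\begin{Remark}
In Theorems \ref{t2} and \ref{t3} the energy of the limit is the min-max value
$\beta$ of \eqref{beta}. If $M$ is not simply connected, the limit can be taken
to minimize the energy in any prescribed non-trivial free homotopy class. This
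is the description of the limit given in \cite{M}.
\end{Remark}

Several of our devices are borrowed. The form \eqref{S} is familiar in the
numerical analysis of stiff mechanical systems \cite{L}, and replacing a
constraint $q=0$ by a linear differential equation for $q$ is the idea of
Baumgarte's stabilization \cite{B}. Adding a term which the energy identity
forces to vanish is a classical way to handle time translations, see
\cite{MA}. The proof of Theorem \ref{t2} is a one-dimensional case of
Ginzburg--Landau penalization: compare \cite{CS} for the penalization,
\cite{BBH} for maximum principle estimates, and \cite{St} for min-max. The
min-max class is that of Lusternik and Fet \cite{LF}.

Section 2 fixes the notation and recalls the min-max principle. Sections 3, 4
and 5 prove Theorems \ref{t1}, \ref{t2} and \ref{t3}, and are independent of
one another.

\section{Notation and preliminaries}

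Working on one component, we assume that $M$ is connected and $V|_M=0$.
Integrals and function spaces are over $S^1$. Constants $c,C>0$ do not depend
on $\e$ or $T$. For small $\rho>0$, each point of $U=\{\dist(\cdot,M)<\rho\}$
is uniquely $y+vN(y)$ with $y\in M$, $|v|<\rho$, and the projection
$p(y+vN(y))=y$ is smooth up to $\partial U$. Set
\[
\cH=H^1(S^1;\R^n),\qquad \Lambda=\{x\in\cH:x(S^1)\subset M\},\qquad
L(x)=\tfrac12\int|\dot x|^2 .
\]
The set $\Lambda$ is a closed submanifold of $\cH$, and $T_x\Lambda$ consists
of the $H^1$ fields along $x$ that are tangent to $M$. The critical points of
$L|_\Lambda$ are the closed geodesics. We write $DL$ and $D^2L$ for the
differential and the Hessian of $L|_\Lambda$.

\paragraph{The multiplier.}
By Taylor's formula $V(y+vN(y))=\frac12v^2\tilde b(y,v)$, with $\tilde b$
smooth and $\tilde b(y,0)=b(y)$. If $V$ is repulsive and $\rho$ is small, then
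$f=v(-\tilde b)^{1/2}$ is smooth on $\overline U$, and there
\[
V=-\tfrac12f^2,\qquad M=\{f=0\},\qquad |f'|^2\ge c .
\]
So for loops in $U$ and $\e>0$, problems \eqref{P} and \eqref{S} are
equivalent. The solutions of $(S_0)$ are the loops in $M$ with normal
acceleration, that is, the closed geodesics. If $(x_0,\la_*)$ solves $(S_0)$,
the functional $L(x)+\int\la_*f(x)$ has a free critical point at $x_0$ and
agrees with $L$ on $\Lambda$. Hence
\begin{equation}\label{hess}
D^2L(x_0)[\xi,\zeta]=\int\big(\dot\xi\cdot\dot\zeta
+\la_*f''(x_0)[\xi,\zeta]\big),\qquad \xi,\zeta\in T_{x_0}\Lambda .
\end{equation}

\paragraph{Min-max.}
The rest of this section is not needed for Theorem \ref{t1}. A sequence is
\emph{Palais--Smale} (PS) for a functional if the values are bounded and the
differentials tend to $0$. We use three standard facts.
\begin{itemize}
\item[(F1)] Every PS sequence of $L|_\Lambda$ has a convergent subsequence
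\cite{K}.
\item[(F2)] Let $W$ be smooth near a compact set containing the loops $x_j$.
If $(x_j)$ is bounded in $\cH$ and is PS for $L(x)+\int W(x)$, it has a
convergent subsequence. (Take a weak limit $x$ and test with $x_j-x$.)
\item[(F3)] Let $J$ be smooth on a Riemannian Hilbert manifold. Suppose that
$\{J\le c_2\}$ is complete and that PS sequences in it have convergent
subsequences. If $J$ has no critical value in $[c_1,c_2]$, then $\{J\le c_1\}$
is a strong deformation retract of $\{J\le c_2\}$ \cite{C}.
\end{itemize}

Since $H_{n-1}(M)\neq0$, the Hurewicz theorem provides $m\ge0$ and a smooth map
$\psi:S^{m+1}\to M$ that is not null-homotopic. Let $D$ be the closed unit ball
of $\R^m$; for $m=0$ it is a point and $\partial D=\emptyset$. Through the
parametrization $(z,t)\mapsto(z,\sqrt{1-|z|^2}\,e^{2\pi it})$ of $S^{m+1}$, a
continuous map $\gamma:D\to\Lambda$ that sends $\partial D$ to constant loops
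induces a map $S^{m+1}\to M$. Let $\Gamma$ be the non-empty set of those
$\gamma$ whose induced map is homotopic to $\psi$, and put
\begin{equation}\label{beta}
\beta=\inf_{\gamma\in\Gamma}\max_{z\in D}L(\gamma(z)).
\end{equation}
Then $\beta\ge\rho^2/2>0$. Otherwise all the loops $x$ of some $\gamma\in\Gamma$
would have length less than $\rho$, and $p((1-s)x(t)+sx(0))$, $0\le s\le1$,
would deform the induced map into one that factors through $D$.

\begin{Lemma}\label{minmax}
Let $Y$ be $\cH$ or an open subset of $\Lambda$, let $J:Y\to\R$ be smooth, and
put $X=\{J\le\beta+1\}$. Let $0<2\delta<\min\{1,\beta\}$ and assume:
\begin{itemize}
\item[(a)] $X$ is closed in $\cH$, and PS sequences in $X$ have convergent
subsequences;
\item[(b)] if $h\in\Lambda$ and $L(h)\le\beta+\delta$, then $h\in Y$ and
$J(h)\le L(h)+\delta$;
\item[(c)] every $x\in X$ lies in $U$ and satisfies
$L(p\circ x)\le J(x)+\delta$.
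\end{itemize}
Then $J$ has a critical value in $[\beta-\delta,\beta+2\delta]$.
\end{Lemma}

\begin{proof}
If not, by (a) there is no critical value in $[c_1,\beta+2\delta]$ for some
$c_1\in(\delta,\beta-\delta)$. Let $\eta_s$, $0\le s\le1$, be the deformation
given by (F3), and take $\gamma\in\Gamma$ with $L\le\beta+\delta$ on
$\gamma(D)$. By (b), $\eta_s$ is defined on $\gamma(D)$ and fixes
$\gamma(\partial D)$. So $z\mapsto p\circ\eta_s(\gamma(z))$ belongs to $\Gamma$
for every $s$. By (c), for $s=1$ its loops have $L\le c_1+\delta<\beta$, which
contradicts \eqref{beta}.
\end{proof}

\section{Non-degenerate geodesics}

Let $x_0$ be as in Theorem \ref{t1}, with multiplier $\la_*$. Fix a closed
ball $B\subset H^2(S^1;\R^n)$ centred at $x_0$, so small that each $x\in B$
lies in $U$ and satisfies $\int\dot x\cdot\dot x_0>0$. Put
\[
A=1-\frac{d^2}{dt^2},\qquad \mu(x)=\int x\cdot\dot x_0,\qquad
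F(x,\la)=\ddot x-\la f'(x)-\mu(x)\dot x_0 .
\]
The last term of $F$ serves to break the invariance under time translations.
Since $\mu(x_0)=0$, we have $F(x_0,\la_*)=0$. The chain rule gives, for all
$x\in B$ and $\la\in L^2$,
\begin{equation}\label{id}
A\big(f(x)\big)=\sigma(x)-a(x)\la-f'(x)\cdot F(x,\la),
\end{equation}
where
\[
a(x)=|f'(x)|^2\ge c,\qquad
\sigma(x)=f(x)-f''(x)[\dot x,\dot x]-\mu(x)\,f'(x)\cdot\dot x_0 .
\]
For $\e\ge0$ we \emph{define} $\la_\e(x)$ by the linear equation
\begin{equation}\label{lam}
\big(a(x)+\e A\big)\la_\e(x)=\sigma(x).
\end{equation}
As $H^1$ is a Banach algebra, $a$, $\sigma$ and $\la_0=\sigma/a$ are smooth
bounded maps from $B$ to $H^1$. For $\e>0$ the operator
$a(x)+\e A:H^2\to L^2$ is invertible by the Lax--Milgram theorem, so
$\la_\e:B\to H^2$ is well defined and continuous. Also $\la_0(x_0)=\la_*$, by
\eqref{id}.

\begin{Lemma}\label{l1}
If $\e>0$, $x\in B$ and $F(x,\la_\e(x))=0$, then $x$ solves \eqref{P}.
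\end{Lemma}

\begin{proof}
Write $\la=\la_\e(x)$. By \eqref{id} and \eqref{lam}, $A(f(x)-\e\la)=0$, so
$f(x)=\e\la$. Therefore $\ddot x+\e^{-1}V'(x)=\mu(x)\dot x_0$. Multiplying by
$\dot x$ and integrating, we get $\mu(x)\int\dot x\cdot\dot x_0=0$. Thus
$\mu(x)=0$.
\end{proof}

\begin{Lemma}\label{l2}
The map $F_0(x)=F(x,\la_0(x))$ is a diffeomorphism from a neighbourhood of
$x_0$ in $H^2$ onto a neighbourhood of $0$ in $L^2$.
\end{Lemma}

\begin{proof}
We have $F_0(x_0)=0$ and
\[
DF_0(x_0)\xi=\ddot\xi-\big(D\la_0(x_0)\xi\big)f'(x_0)
-\la_*f''(x_0)\xi-\mu(\xi)\dot x_0 .
\]
This is a compact perturbation of the isomorphism $-A:H^2\to L^2$, so it is
enough to show that it is injective. Let $DF_0(x_0)\xi=0$. By \eqref{id},
$A(f(x))=-f'(x)\cdot F_0(x)$. Differentiating this at $x_0$ gives
$A(f'(x_0)\cdot\xi)=0$, so $\xi$ is tangent to $M$. Now test
$DF_0(x_0)\xi=0$ with $\zeta\in T_{x_0}\Lambda$. By \eqref{hess},
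\[
D^2L(x_0)[\xi,\zeta]+\mu(\xi)\mu(\zeta)=0 .
\]
The field $\dot x_0$ is in the kernel of $D^2L(x_0)$ and $\mu(\dot x_0)>0$, so
the choice $\zeta=\dot x_0$ gives $\mu(\xi)=0$. Hence $\xi$ is in the kernel of
$D^2L(x_0)$. By non-degeneracy it is a multiple of $\dot x_0$, and then
$\mu(\xi)=0$ forces $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $x\in B$ let $w=w_\e(x)=\la_\e(x)-\la_0(x)$. By \eqref{lam},
$(a+\e A)w=-\e A\la_0$ in the weak sense. Testing with $w$, we obtain
\begin{equation}\label{est}
c\|w\|_{L^2}^2+\e\|w\|_{H^1}^2\le-\e\,(\la_0,w)_{H^1}
\le C\e\|w\|_{H^1}.
\end{equation}
So $\|w\|_{H^1}\le C$ and $\|w\|_{L^2}\le C\sqrt\e$, uniformly on $B$. Let
$F_0^{-1}$ be the local inverse given by Lemma \ref{l2}. For all small $\e$,
\[
\Phi_\e(x)=F_0^{-1}\big(w_\e(x)f'(x)\big)
\]
is then a well defined continuous map of $B$ into itself, and
\begin{equation}\label{close}
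\|\Phi_\e(x)-x_0\|_{H^2}\le C\|w_\e(x)\|_{L^2}\le C\sqrt\e .
\end{equation}
Its image is relatively compact, because $w_\e(x)f'(x)$ is bounded in $H^1$,
which embeds compactly in $L^2$. By Schauder's theorem $\Phi_\e$ has a fixed
point $x_\e$. Since
\[
F(x,\la_\e(x))=F_0(x)-w_\e(x)f'(x),
\]
Lemma \ref{l1} shows that $x_\e$ solves \eqref{P}. By \eqref{close},
$x_\e\to x_0$ in $H^2$, hence in $C^1$.

For the rate, note that $\ddot x_\e=\la_\e(x_\e)f'(x_\e)$ is bounded in $H^1$,
so $\la_0(x_\e)$ is bounded in $H^2$. At $x_\e$ the middle term of \eqref{est}
is therefore at most $C\e\|w\|_{L^2}$. This gives $\|w\|_{L^2}\le C\e$, and
$\|x_\e-x_0\|_{H^2}\le C\e$ by \eqref{close}. Take $u_T(t)=x_\e(t/T)$ with
$\e=T^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Choose a smooth $W$ on $\R^n$ with $W=\frac12f^2$ near $M$, $W>0$ off $M$ and
$W=1$ outside $U$. On $\cH$ consider
\[
E_\e(x)=L(x)+\e^{-1}\int W(x),\qquad X_\e=\{E_\e\le\beta+1\}.
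\]
Every $x\in X_\e$ satisfies $|x(t)-x(s)|^2\le(2\beta+2)|t-s|$ and
$\int W(x)\le(\beta+1)\e$. Since $W$ is bounded away from zero outside each
neighbourhood of $M$, it follows that
\begin{equation}\label{near}
\sup_{x\in X_\e}\ \max_t\ \dist(x(t),M)\to0\qquad\text{as }\e\to0 .
\end{equation}

Fix $\delta$ as in Lemma \ref{minmax}. For small $\e$ the lemma applies to
$J=E_\e$ on $Y=\cH$. Indeed $X_\e$ is bounded, so (a) follows from (F2). We
have (b) because $E_\e=L$ on $\Lambda$. Finally (c) follows from \eqref{near},
since $p'$ is continuous and has operator norm $1$ on $M$. As $\delta$ is
arbitrarily small, we obtain for all small $\e$ critical points
$x_\e\in X_\e$ with $E_\e(x_\e)\to\beta$. By \eqref{near} they lie where
$W=\frac12f^2$, so they solve \eqref{S} with $\la=f(x_\e)/\e$.

We claim that these multipliers are uniformly bounded. Write $x=x_\e$. By
\eqref{S} the energy $|\dot x|^2-\e\la^2$ is constant, and its mean is at most
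$2L(x)$. Hence
\[
|\dot x|^2\le2\beta+2+|f(x)|\,|\la| .
\]
Differentiating $\e\la=f(x)$ twice gives
$\e\ddot\la=f''(x)[\dot x,\dot x]+\la|f'(x)|^2$. At a maximum point of $|\la|$
we have $\la\ddot\la\le0$, and so at that point
\[
|\la|\le C|\dot x|^2\le C+C|f(x)|\,|\la| .
\]
By \eqref{near}, $f(x)\to0$ uniformly, and the claim follows.

Thus $x_\e$ is bounded in $C^2$. Along a subsequence of $\e_k=T_k^{-2}$, the
loops $x_\e$ converge in $C^1$ and the multipliers converge weakly in $L^2$.
The limit $(x_0,\la_*)$ solves $(S_0)$, so $x_0$ is a closed geodesic. It is
not constant, because
\[
L(x_0)=\lim\Big(E_\e(x_\e)-\frac\e2\int\la^2\Big)=\beta>0 .
\]
Take $u_k(t)=x_{\e_k}(t/T_k)$ for large $k$, and an equilibrium in $M$ for the
finitely many other $k$. \qed

\section{The attractive case}

Assume $b\equiv b_0>0$. We let $T\to+\infty$ through the values for which
$\omega=T\sqrt{b_0}$ is an odd multiple of $\pi$. For these values and
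$\phi\in L^1$, the unique $1$-periodic solution of $\ddot v+\omega^2v=\phi$ is
$v=g*\phi$, where $g(t)=\sin(\omega t)/(2\omega)$ on $[0,1]$. In particular
\begin{equation}\label{green}
\|v\|_\infty\le\frac{\|\phi\|_{L^1}}{2\omega},\qquad
\|\dot v\|_\infty\le\frac{\|\phi\|_{L^1}}2 .
\end{equation}

Write $V(y+vN(y))=\frac12b_0v^2+r(y,v)$, where $r$ is $v^3$ times a smooth
function. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and for
$\theta\in(0,1]$ and large $T$ put $r_T(y,v)=T^2\chi(Tv/\theta)\,r(y,v)$. Then,
for all $v\in\R$,
\begin{equation}\label{rT}
|r_T|+|\partial_yr_T|\le C/T,\qquad |\partial_vr_T|\le C,\qquad
|\partial_v^2r_T|\le C_1\theta T,
\end{equation}
with $C_1$ independent of $\theta$ and $T$. Fix $\theta$ so that
$C_1\theta\le\sqrt{b_0}/2$. In $U$ we replace $T^2V$ by
$\frac12\omega^2v^2+r_T$, which changes nothing where $|v|\le\theta/T$. The
action of a loop $x=h+vN(h)$, $h\in\Lambda$, for the new potential is
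\[
I_T(x)=L(h)+\frac12\int(\dot v^2-\omega^2v^2)+R(h,v),\qquad
R(h,v)=\int\Big(P_hv+\frac12Q_hv^2-r_T(h,v)\Big).
\]
Here $P_h=\dot h\cdot N'(h)\dot h$ and $Q_h=|N'(h)\dot h|^2$. On
$Y=\{h\in\Lambda:L(h)<\beta+2\}$, which is bounded in $\cH$, the maps
$h\mapsto P_h,Q_h\in L^1$ are smooth, bounded, and have bounded differentials.

\begin{Lemma}\label{red}
For large $T$ there is a smooth map $h\mapsto v_h$ from $Y$ to $C^1$ such that
$\partial_vI_T=0$ at $h+v_hN(h)$ and
\begin{equation}\label{vh}
\|v_h\|_\infty\le2\|g*P_h\|_\infty\le C/T,\qquad \|\dot v_h\|_\infty\le C .
\end{equation}
The function $J_T(h)=I_T(h+v_hN(h))$ satisfies
$|J_T-L|+\|DJ_T-DL\|\le C/T$ on $Y$.
\end{Lemma}

\begin{proof}
The equation $\partial_vI_T=0$ is
\[
v=g*\phi,\qquad \phi=P_h+Q_hv-\partial_vr_T(h,v).
\]
By \eqref{green} and \eqref{rT}, the map $v\mapsto g*\phi$ has Lipschitz
constant at most $\frac14+C/T\le\frac12$ on all of $C^0$, and it sends $0$ to
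$g*P_h$. Its fixed point $v_h$ is smooth in $h$ by the implicit function
theorem. It satisfies the first bound in \eqref{vh}, so
$\|\phi\|_{L^1}\le C$, and \eqref{green} gives the second.

At $v=v_h$ both $\int(\dot v^2-\omega^2v^2)=-\int v\phi$ and $R$ are $O(1/T)$.
This bounds $J_T-L$. Since $\partial_vI_T=0$, we have
$DJ_T(h)-DL(h)=\partial_hR(h,v_h)$, which is $O(1/T)$ by \eqref{rT} and
\eqref{vh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $x=h+v_hN(h)$ the equation $\partial_vI_T=0$ gives
\begin{equation}\label{env}
DI_T(x)[\xi]=DJ_T(h)[p'(x)\xi],\qquad \xi\in\cH .
\end{equation}
By \eqref{vh} these loops $x$ are bounded in $\cH$ and stay in a compact subset
of $U$. So a PS sequence $(h_j)$ of $J_T$ yields a bounded PS sequence $(x_j)$
of $I_T$. By (F2) a subsequence of $x_j$ converges, and then so does
$h_j=p\circ x_j$. For large $T$ the set $\{J_T\le\beta+1\}$ lies in
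$\{L\le\beta+\frac32\}$, so it is closed. Hence Lemma \ref{minmax} applies to
$J_T$ with $\delta=C/T$.

We obtain critical points $h_T$ of $J_T$ with $L(h_T)\to\beta$ and
$DL(h_T)\to0$. By (F1), along a subsequence $h_T$ converges in $\cH$ to a
closed geodesic $x_0$ with $L(x_0)=\beta>0$. By \eqref{env} and \eqref{vh}, the
loops $x_T=h_T+v_{h_T}N(h_T)$ are critical points of $I_T$ and converge
uniformly to $x_0$.

It remains to remove the cut-off. We have $P_{h_T}\to P_{x_0}$ in $L^1$. As
$P_{x_0}$ is smooth, an integration by parts gives
$\|g*P_{x_0}\|_\infty\le C\omega^{-2}$. Therefore, by \eqref{vh} and
\eqref{green},
\[
T\|v_{h_T}\|_\infty\le C\|P_{h_T}-P_{x_0}\|_{L^1}+C/T\to0 .
\]
Eventually $\|v_{h_T}\|_\infty<\theta/T$, and then $t\mapsto x_T(t/T)$ solves
\eqref{T}.
\end{proof}

\end{document}
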